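\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mptn}{\mathcal{S}}
\newcommand{\oml}{{\bf m}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bzero}{{\bf 0}}
\newcommand{\lam}{\lambda}
\newcommand{\dcup}{\,\dot{\cup}\,}
\newcommand{\trans}{^{\top}}
\newcommand{\mtx}[1]{\begin{pmatrix}#1\end{pmatrix}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The inverse eigenvalue problem of a graph:\\ A short proof of minor monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inverse eigenvalue problem of a graph asks which spectra occur among the real symmetric matrices with a given off-diagonal zero pattern. Barrett et al.\ \cite{IEPG} proved that a spectrum realized with the Strong Spectral Property (SSP), or an ordered multiplicity list realized with the Strong Multiplicity Property (SMP), passes from a minor of a graph to the graph itself once suitable simple eigenvalues are added. We give a short, self-contained proof of this theorem that treats both properties together. An edge contraction is undone by one application of the Implicit Function Theorem, with the reciprocal of the new eigenvalue as the parameter.
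\end{abstract}

\section{Introduction}

A graph $G$ describes the real symmetric matrices whose nonzero off-diagonal entries lie exactly at the edges of $G$. The {\em inverse eigenvalue problem of a graph} asks for the spectra of these matrices; the monograph \cite{HLS22} is a general reference. The Strong Spectral Property (SSP) and the Strong Multiplicity Property (SMP) were introduced in \cite{genSAP} as conditions under which a spectrum or an ordered multiplicity list can be carried from a graph to its supergraphs.

The Minor Monotonicity Theorem of Barrett, Butler, Fallat, Hall, Hogben, Lin, Shader, and Young \cite[Theorem~6.12]{IEPG} extends this from subgraphs to minors. Each deleted vertex contributes a simple eigenvalue that may be placed freely, and each contracted edge contributes a simple eigenvalue at an end of the spectrum. The difficulty lies in undoing a contraction. In \cite[Section~6]{IEPG} this is done by combining a perturbation bound that is uniform in the new eigenvalue $\lam$, second-order estimates for an approximate solution, and the Brouwer Fixed-Point Theorem. A separate analysis of tangent space matrices shows that the result has the SSP, and the SMP case is left to an analogous argument. That is the only earlier proof of the theorem that we have been able to examine, and our comparisons refer to it.

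The proof given here rests on one observation. The part of the desired matrix that diverges as $\lam\to\infty$ can be confined to the $2\times 2$ block of the contracted edge, where no entry is required to vanish. The equations that impose the zero pattern are then smooth in $t=1/\lam$, even at $t=0$. At $t=0$ they have an explicit solution and a block triangular Jacobian of full row rank. The Implicit Function Theorem solves them for small $t$, and the same rank condition gives the SSP or the SMP of the solution. No error estimates or topological argument are needed, and the ends of the edge may have common neighbors.

Several ingredients come from earlier work. Regarding a contracted edge as an edge of infinite weight, and using transversality to return to finite weight, is an idea of Colin de Verdi\`ere \cite{CdV90,CdV98}, who applied it to the multiplicity of a single eigenvalue; see also \cite{HLS99}. The orthogonal change of basis at the two ends of the edge, and conjugation by the exponential of a bordered skew-symmetric matrix, both appear in \cite[Theorem~6.6 and Proposition~6.8]{IEPG}. The description of the strong properties by surjective derivatives follows \cite{genSAP} and Fallat, Hall, Lin, and Shader \cite{bifur}. Our contribution is to combine these in one exact family of matrices whose pattern equations extend smoothly to $\lam=\infty$.

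Section~\ref{sterm} contains the definitions and states the Implicit Function Theorem, the only result we quote. Section~\ref{sminor} proves the Minor Monotonicity Theorem (Theorem~\ref{minormon}), including the known subgraph case. The new argument is the proof of the Decontraction Lemma (Lemma~\ref{decontract}).

\section{Terminology, notation, and background}\label{sterm}

Graphs are finite and simple, so parallel edges created by a contraction are merged. Matrices are real. For a graph $G$ on $\{1,\dots,n\}$, let $\mptn(G)$ be the set of symmetric $n\times n$ matrices $A=[a_{ij}]$ such that, for $i\ne j$, we have $a_{ij}\neq0$ exactly when $ij$ is an edge. For any symmetric $n\times n$ matrix $Z=[z_{ij}]$, put
\[
\pi_G(Z)=(z_{ij} : i<j,\ ij\notin E(G)).
\]
Thus $\pi_G$ is the linear map that lists the entries $G$ requires to be zero.

The spectrum $\spec(A)$ is a multiset, and $\rho(A)$ is the largest absolute value of an eigenvalue. The {\em ordered multiplicity list} $\oml(A)=(m_1,\dots,m_q)$ records the multiplicities of the distinct eigenvalues from the least eigenvalue to the greatest. We write $[A,X]=AX-XA$ and use $\circ$ for the entrywise product. A symmetric matrix $A$ has the {\em SSP} if no nonzero symmetric $X$ satisfies
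\[
A\circ X=I\circ X=O,\qquad [A,X]=O.
\]
It has the {\em SMP} if no nonzero symmetric $X$ satisfies these equations together with $\tr(A^kX)=0$ for all $k\ge0$. (In \cite{IEPG} only $2\le k\le n-1$ is required. This is equivalent: the cases $k=0,1$ follow from $A\circ X=I\circ X=O$, and the cases $k\ge n$ from the Cayley--Hamilton Theorem.)

To treat the two properties together, we fix one of the following readings throughout.
\begin{itemize}
\item {\em SSP case.} A matrix is {\em strong} if it has the SSP, and its {\em type} is its spectrum.
\item {\em SMP case.} A matrix is {\em strong} if it has the SMP, and its {\em type} is its ordered multiplicity list.
\end{itemize}

\begin{thm}[Implicit Function Theorem]\label{IFT}
Let $F(t,\bz)$ be a smooth map from a neighborhood of $(0,\bz_0)\in\R\times\R^d$ to $\R^k$. Suppose $F(0,\bz_0)=\bzero$ and the derivative of $F$ with respect to $\bz$ is surjective at $(0,\bz_0)$. Then there is a continuous curve $\bz_t$ through $\bz_0$, defined for small $|t|$, such that $F(t,\bz_t)=\bzero$ and the derivative of $F$ with respect to $\bz$ is surjective at $(t,\bz_t)$.
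\end{thm}

This is the usual statement \cite[Theorem~9.28]{Rudin}, applied to $k$ coordinates of $\bz$ whose Jacobian minor is nonzero, with the other coordinates held fixed. That minor stays nonzero by continuity.

\section{Minor monotonicity of the SSP and SMP}\label{sminor}

\subsection{Families of matrices and subgraphs}

The two lemmas of this subsection are essentially known; see \cite[Theorems~10, 27, 34, and 36]{genSAP} and \cite[Proposition~3.1]{bifur}. We prove them in the form we need.

\begin{defn}
An {\em admissible family} is a map
\[
M(\bx)=Q(\bx)D(\bx)Q(\bx)\trans,\qquad D(\bx)=\theta_1(\bx)I_{m_1}\oplus\dots\oplus\theta_q(\bx)I_{m_q},
\]
on a connected open subset of a Euclidean space, where $Q$ and the $\theta_i$ are smooth, $Q(\bx)$ is orthogonal, and $\theta_1(\bx),\dots,\theta_q(\bx)$ are distinct for each $\bx$. In the SSP case we also require the $\theta_i$ to be constant.
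\end{defn}

All members of an admissible family have the same type.

\begin{lem}\label{criterion}
A matrix $A\in\mptn(G)$ is strong if and only if there are an admissible family $M$ and a point $\bx_0$ such that $M(\bx_0)=A$ and the derivative of $\pi_G(M(\bx))$ at $\bx_0$ is surjective.
\end{lem}

\begin{proof}
Let $T$ be the space of matrices $[K,A]+p(A)$, where $K$ is skew-symmetric, $p=0$ in the SSP case, and $p$ is any polynomial in the SMP case. The linear functionals on the codomain of $\pi_G$ correspond bijectively, by $\pi_G(Z)\mapsto\tr(ZX)$, to the symmetric matrices $X$ with $A\circ X=I\circ X=O$. Now $\tr([K,A]X)=\tr(K[A,X])$ and $[A,X]$ is skew-symmetric. So the functional vanishes on $\pi_G(T)$ exactly when $[A,X]=O$ and, in the SMP case, $\tr(A^kX)=0$ for all $k$. Hence $A$ is strong if and only if the restriction of $\pi_G$ to $T$ is surjective.

If $M=QDQ\trans$ is admissible and $M(\bx_0)=A$, then each directional derivative at $\bx_0$ has the form
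\[
\dot M=[\dot QQ\trans,A]+Q\dot DQ\trans,
\]
with $\dot QQ\trans$ skew-symmetric. The last term is zero in the SSP case. In the SMP case it equals $p(A)$ for any polynomial with $p(\theta_i)=\dot\theta_i$ for all $i$. Thus $\dot M\in T$, which proves sufficiency.

For necessity, take $M(K,p)=e^{K}(A+p(A))e^{-K}$, with $K$ and $p$ as in the definition of $T$, $\deg p<n$, and the coefficients of $p$ small. This family is admissible, $M(O,0)=A$, and its derivative at $(O,0)$ has image $T$.
\end{proof}

\begin{lem}\label{subgraph}
Let $A\in\mptn(G)$ be strong.
\begin{enumerate}
\item[\rm(a)] If $\mu\notin\spec(A)$, then $A\oplus[\mu]\in\mptn(G\dcup K_1)$ is strong.
\item[\rm(b)] If $H$ is obtained from $G$ by adding edges, then $\mptn(H)$ contains a strong matrix of the same type as $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose $X=\mtx{Y&\bv\\ \bv\trans&0}$ satisfies the equations defining the strong property for $A\oplus[\mu]$. The commutator equation gives $(A-\mu I)\bv=\bzero$, so $\bv=\bzero$. Then $Y$ satisfies the equations for $A$, so $Y=O$.

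(b) Take $M$ and $\bx_0$ from Lemma~\ref{criterion}, and let $\bh$ be the image under $\pi_G$ of the adjacency matrix of $H$. Theorem~\ref{IFT}, applied to $F(t,\bx)=\pi_G(M(\bx))-t\bh$, gives a curve $\bx_t$. For small $t\ne0$, the entries of $M(\bx_t)$ are $0$ at the nonedges of $H$, are $t$ at the new edges, and are nonzero at the edges of $G$ by continuity. So $M(\bx_t)\in\mptn(H)$. The coordinates of $\pi_H$ are among those of $\pi_G$, so $\pi_H(M(\bx))$ has surjective derivative at $\bx_t$. By Lemma~\ref{criterion}, $M(\bx_t)$ is strong.
\end{proof}

\subsection{Proof of minor monotonicity}

\begin{lem}[Decontraction Lemma]\label{decontract}
Let $G$ be obtained from $H$ by contracting an edge, and let $A\in\mptn(G)$ be strong. For every real $\lam$ with $|\lam|$ sufficiently large, $\mptn(H)$ contains a strong matrix similar to $\widetilde A\oplus[\lam]$, where $\widetilde A$ is a symmetric matrix of the same type as $A$ and $\rho(\widetilde A)<|\lam|$.
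\end{lem}

\begin{proof}
Label the vertices so that the edge $\{n,n+1\}$ of $H$ is contracted to the vertex $n$ of $G$, where $n$ is the order of $G$. Take $M(\bx)=[m_{ij}(\bx)]$ and $\bx_0$ from Lemma~\ref{criterion}, and shrink the domain so that $\rho(M(\bx))<\rho(A)+1$ on it. For $\by\in\R^n$ let
\[
K=K(\by)=\mtx{O&\by\\-\by\trans&0},\qquad P=O_n\oplus[1],\qquad
R=I_{n-1}\oplus\frac1{\sqrt2}\mtx{1&1\\1&-1}.
\]
The matrix $R$ is symmetric and orthogonal. For $t\ne0$ define
\[
B(t,\bx,\by)=R\,e^{tK}\bigl(M(\bx)\oplus[1/t]\bigr)e^{-tK}R.
\]
For each fixed $t$ with $|1/t|>\rho(A)+1$, this is an admissible family in $(\bx,\by)$.
\smallskip

\underline{Step 1: Extension to $t=0$.}
Since $e^{tK}Pe^{-tK}=P+t\int_0^1e^{utK}[K,P]e^{-utK}\,du$, we have
\begin{equation}\label{split}
B=C+\frac1t\,RPR,\qquad RPR=O_{n-1}\oplus\frac12\mtx{1&-1\\-1&1},
\end{equation}
where
\[
C(t,\bx,\by)=R\left(e^{tK}\bigl(M(\bx)\oplus[0]\bigr)e^{-tK}+\int_0^1e^{utK}[K,P]e^{-utK}\,du\right)R
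\]
is smooth in $(t,\bx,\by)$, including at $t=0$. Put $F=\pi_H(C)$. Because $\{n,n+1\}$ is an edge of $H$, we have $\pi_H(RPR)=\bzero$. Therefore
\begin{equation}\label{same}
F(t,\bx,\by)=\pi_H(B(t,\bx,\by))\qquad\text{for }t\neq0.
\end{equation}

\underline{Step 2: Solution at $t=0$.}
We have
\[
C(0,\bx,\by)=R\bigl((M(\bx)\oplus[0])+[K,P]\bigr)R=R\mtx{M(\bx)&\by\\ \by\trans&0}R,
\]
so for $i,j<n$ the entries of this matrix are
\[
c_{ij}=m_{ij},\qquad c_{jn}=\frac{m_{jn}+y_j}{\sqrt2},\qquad c_{j,n+1}=\frac{m_{jn}-y_j}{\sqrt2}.
\]
Define $\by_0$ by $(\by_0)_n=0$ and, for $j<n$, by the second column of the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$j$ is adjacent in $H$ to & $(\by_0)_j$ & $(c_{jn},c_{j,n+1})$ at $(0,\bx_0,\by_0)$ & required to vanish\\
\hline
$n$ but not $n+1$ & $a_{jn}$ & $(\sqrt2\,a_{jn},\,0)$ & $y_j-m_{jn}$\\
$n+1$ but not $n$ & $-a_{jn}$ & $(0,\,\sqrt2\,a_{jn})$ & $y_j+m_{jn}$\\
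both & $0$ & $(a_{jn}/\sqrt2,\,a_{jn}/\sqrt2)$ & nothing\\
neither & $0$ & $(0,\,0)$ & $m_{jn}$ and $y_j$\\
\hline
\end{tabular}
\end{center}
In the first three rows $jn$ is an edge of $G$, so $a_{jn}\ne0$; in the last row it is a nonedge, so $a_{jn}=0$. Also, $G$ and $H$ agree on $\{1,\dots,n-1\}$. Hence $C(0,\bx_0,\by_0)$ is zero at every nonedge of $H$ and nonzero at every edge of $H$ other than possibly $\{n,n+1\}$. In particular, $F(0,\bx_0,\by_0)=\bzero$.

Up to a constant invertible linear change, the coordinates of $F(0,\bx,\by)$ are the $m_{ij}$ for the nonedges with $i<j<n$, together with the functions in the last column of the table. These are exactly the coordinates of $\pi_G(M(\bx))$ and, for each $j<n$, at most one function of the form $y_j+(\text{a function of }\bx)$. Their Jacobian with respect to $(\bx,\by)$ at $(\bx_0,\by_0)$ is therefore
\[
\mtx{J&O\\ *&E},
\]
where $J$ is the Jacobian of $\pi_G(M(\bx))$ at $\bx_0$ and $E$ consists of distinct rows of $I_n$. Both $J$ and $E$ have full row rank, so the whole matrix does.
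\smallskip

\underline{Step 3: Solution for small $t$.}
Theorem~\ref{IFT} applies to $F$ and gives a curve $(\bx_t,\by_t)$. For small $t\ne0$, let $B_t=B(t,\bx_t,\by_t)$. By \eqref{same}, $B_t$ is zero at the nonedges of $H$. By \eqref{split}, as $t\to0$ its $(n,n+1)$-entry tends to infinity in absolute value, and its entries at the other edges of $H$ tend to the nonzero values found in Step~2. Thus $B_t\in\mptn(H)$ for small $t\ne0$.

By \eqref{same} and Theorem~\ref{IFT}, the derivative of $\pi_H(B(t,\bx,\by))$ with respect to $(\bx,\by)$ is surjective at $(\bx_t,\by_t)$. So $B_t$ is strong by Lemma~\ref{criterion}. Take $t=1/\lam$ and $\widetilde A=M(\bx_t)$.
\end{proof}

\begin{thm}[Minor Monotonicity Theorem {\cite[Theorem~6.12]{IEPG}}]\label{minormon}
Let $G$ be obtained from $H$ by $r$ edge contractions, $s$ vertex deletions, and any number of edge deletions. Let $A\in\mptn(G)$ and $\oml(A)=(m_1,\dots,m_q)$.
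\begin{enumerate}
\item[\rm(1)] If $A$ has the SMP, then there is an $A'\in\mptn(H)$ with the SMP such that $\oml(A')$ arises from $\oml(A)$ by inserting $r+s$ ones, at most $s$ of which lie between $m_1$ and $m_q$.
\item[\rm(2)] If $A$ has the SSP and $\mu_1,\dots,\mu_s$ are any distinct real numbers outside $\spec(A)$, then there is an $A'\in\mptn(H)$ with the SSP such that
\[
\spec(A')=\spec(A)\cup\{\mu_1,\dots,\mu_s\}\cup\{\lam_1,\dots,\lam_r\},
\]
where the $r+s$ added eigenvalues are simple and no $\lam_i$ lies in $[\lam_{\min}(A),\lam_{\max}(A)]$. In particular, this $A'$ also satisfies the conclusion of {\rm(1)}.
\end{enumerate}
\end{thm}

\begin{proof}
By first deleting the edges at a vertex, we may assume that each deleted vertex is isolated when it is deleted. Starting from $A$, undo the operations in reverse order, keeping a strong matrix at every stage.

An edge deletion is undone by Lemma~\ref{subgraph}(b), which preserves the type. A vertex deletion is undone by Lemma~\ref{subgraph}(a), which inserts a $1$ into the multiplicity list; in the SSP case we take $\mu$ to be the next unused $\mu_i$. A contraction is undone by Lemma~\ref{decontract} with $\lam>0$, which appends a $1$ at the right end of the list. In the SSP case this step adds $\lam$ to the spectrum and changes nothing else, and we choose $\lam$ greater than all current eigenvalues and all of $\mu_1,\dots,\mu_s$. The unused $\mu_i$ therefore remain outside the spectrum, as Lemma~\ref{subgraph}(a) requires.

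In total $r+s$ simple eigenvalues are added, and only the $s$ that come from vertex deletions can lie between the original first and last entries of the list.
\end{proof}

\begin{thebibliography}{9}

\bibitem{IEPG}
W.~Barrett, S.~Butler, S.~M. Fallat, H.~T. Hall, L.~Hogben, J.~C.-H. Lin, B.~L. Shader, and M.~Young.
The inverse eigenvalue problem of a graph: Multiplicities and minors.
{\em J. Combin. Theory Ser. B}, 142:276--306, 2020. Statement numbers refer to arXiv:1708.00064.

\bibitem{genSAP}
W.~Barrett, S.~Fallat, H.~T. Hall, L.~Hogben, J.~C.-H. Lin, and B.~L. Shader.
Generalizations of the Strong Arnold Property and the minimum number of distinct eigenvalues of a graph.
{\em Electron. J. Combin.}, 24(2):\#P2.40, 2017.

\bibitem{CdV90}
Y.~Colin de Verdi\`ere.
Sur un nouvel invariant des graphes et un crit\`ere de planarit\'e.
{\em J. Combin. Theory Ser. B}, 50:11--21, 1990.

\bibitem{CdV98}
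Y.~Colin de Verdi\`ere.
Multiplicities of eigenvalues and tree-width of graphs.
{\em J. Combin. Theory Ser. B}, 74:121--146, 1998.

\bibitem{bifur}
S.~M. Fallat, H.~T. Hall, J.~C.-H. Lin, and B.~L. Shader.
The bifurcation lemma for strong properties in the inverse eigenvalue problem of a graph.
{\em Linear Algebra Appl.}, 648:70--87, 2022. Statement numbers refer to arXiv:2112.11712.

\bibitem{HLS22}
L.~Hogben, J.~C.-H. Lin, and B.~L. Shader.
{\em Inverse Problems and Zero Forcing for Graphs}.
Mathematical Surveys and Monographs 270, American Mathematical Society, 2022.

\bibitem{HLS99}
H.~van der Holst, L.~Lov\'asz, and A.~Schrijver.
The Colin de Verdi\`ere graph parameter.
In {\em Graph Theory and Combinatorial Biology}, Bolyai Society Mathematical Studies 7, pages 29--85, Budapest, 1999.

\bibitem{Rudin}
W.~Rudin.
{\em Principles of Mathematical Analysis}, third edition. McGraw-Hill, 1976.

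\end{thebibliography}
\end{document}
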